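\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\HF}{H\underline{\bbF_2}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[The Hurewicz image of Real $K$-theory]{The Hurewicz image of Real $K$-theory via division by the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma, Shi, Xu, Yang and Zhang that describes the $RO(C_2)$-graded Hurewicz image of connective Real $K$-theory. All the periodic classes in the image are built from classes in stems $1$ and $7$ by multiplying and dividing by the Euler class. No equivariant Adams spectral sequence and no self map is needed.
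\end{abstract}

\maketitle

\section{Introduction}

Adams' computation of the image of $\pi_*S^0\to\pi_*ko$ produced one of the first infinite families in the stable stems, the $\mu$-family \cite{Ad66}. Since $ko$ is the fixed point spectrum of $k\bbR$, the connective form of Atiyah's Real $K$-theory $K\bbR$ \cite{At66}, the same question can be asked in every $RO(C_2)$-degree. For $\HF$ and $H\underline{\bbZ}$, Guo, Li, Lu, Ma, Wu, Xu, Yang and Zhang expressed the answer in terms of vector fields on spheres \cite{G+}; see also \cite{ABBW}. For $k\bbR$, the answer was found by Ma, Shi, Xu, Yang and Zhang \cite{MSXYZ}. The purpose of this paper is to prove their theorem by classical means.

Write $\pi_{s,w}$ for the $C_2$-equivariant homotopy group in degree $(s-w)+w\sigma$, where $\sigma$ is the sign representation. The numbers $s$, $w$ and $s-w$ are the \emph{stem}, \emph{weight} and \emph{coweight}. The equivariant and non-equivariant spheres are $S^{0,0}$ and $S^0$, and $\iota_E$ is the unit of a ring spectrum $E$. If $n$ is an odd multiple of $2^{a+4b}$ with $0\le a\le3$, its Radon--Hurwitz number is $\psi(n)=2^a+8b$.

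\begin{theorem}[{\cite[Theorem 1.1]{MSXYZ}; Theorem \ref{thm:generators} below}]\label{thm:main}
The image of $\pi_{s,w}S^{0,0}\to\pi_{s,w}k\bbR$ is $\bbZ$ if $s=0$ and $w$ is even. It is $\bbF_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s=w<0$;
\item[(b)] $s=w>0$ and $s\equiv6,7\pmod 8$;
\item[(c)] $s\ge0$, $s\equiv0,1\pmod8$ and $s-w\equiv1\pmod4$;
\item[(d)] $s\ge0$, $s\equiv2\pmod8$ and $s-w\equiv2\pmod4$;
\item[(e)] $s-w\in\{-5,-9,-13,\dots\}$ and $0\le s<\psi(w-s-1)$.
\end{enumerate}
In all other degrees it is zero.
\end{theorem}

We work integrally. The groups involved are finitely generated, so the $2$-complete statement follows.

The proof in \cite{MSXYZ} starts from the classical $\mu$-family and moves it to other weights with the $\tau^4$-self map of \cite{BS}, using $\rho$-Bockstein differentials and the equivariant Adams spectral sequence of the sphere \cite{GI24}. It also relies on three further equivariant computations: the Bredon--Landweber region \cite{GI20}, the homotopy of $ko_{C_2}$ \cite{GHIR}, and the Hurewicz image of $H\underline{\bbZ}$ \cite{G+}. Our proof of Theorem \ref{thm:main} uses none of these, not even the existence of the $\mu$-family. Besides the coefficients of $k\bbR$ and standard foundations, it needs equivariant Bott periodicity, the classical Adams chart through stem $7$, and Adams' theorem on vector fields. The last of these enters only in case (e), which the proof shows to be a reformulation of it for the spheres $S^{4k-1}$.

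The idea is as follows. Let $\rho\in\pi_{-1,-1}S^{0,0}$ be the Euler class, and call a class in the sphere \emph{good} if its image in $K\bbR$ is $\rho$ times a unit. If $x$ and $y$ are good and the product of their underlying classes vanishes, then $xy$ is divisible by $\rho$, and
\[
xy/\rho\quad\text{is again good.}
\]
We construct good classes in degrees $(1,4j)$ and $(7,7)$ by hand. This one rule then produces the three periodic families (b), (c) and (d).

Once Adams' definition of the $\mu$-family is brought in, the same classes also give the second theorem of \cite{MSXYZ}.

\begin{theorem}[{\cite[Theorem 1.2]{MSXYZ}; Corollary \ref{cor:mu} below}]\label{thm:mu}
For $l\ge0$, the classes $\mu_{8l+1}$ and $\mu_{8l+2}$ have equivariant lifts in every weight divisible by $4$, and these lifts are detected by $k\bbR$.
\end{theorem}

Several ingredients have earlier sources. Classes like our $x_l$, in coweight $0$, go back to Bredon and Landweber \cite{Br,La}; see also \cite{GI20}. The relation $8\lambda=0$ in Lemma \ref{lem:seven} also follows from Toda's computation of the stable order of $\bbR P^6$ \cite{To}, and the link between this question and Adams filtration is familiar from \cite{MR}. The idea of bounding the image from above through equivariant real $K$-theory, including the use of its torsion-free groups, is taken from \cite{MSXYZ}. We need only the periodic theory, and only the small part of it in Lemma \ref{lem:KO}; complete computations are in \cite{GHIR,Ba}. Balderrama \cite{Ba} also makes systematic use of divisibility by $\rho$, and places $\rho$ in a periodic family in the $K(1)$-local sphere. Lemmas \ref{lem:low} and \ref{lem:vf} are consequences of \cite{G+}, where the reduction to stunted projective spaces appears; we prove them directly. What we add is the uniform construction of the periodic classes.

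\subsection*{Organization}
Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:image} proves Theorem \ref{thm:main}. Section \ref{sec:mu}, which is not needed for that proof, deduces Theorem \ref{thm:mu}.

\section{Preliminaries}\label{sec:prelim}

For a $C_2$-spectrum $X$ with underlying homotopy groups $\pi^e_*X$, the cofiber sequence $C_{2+}\to S^{0}\to S^\sigma$ gives a natural long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi^e_{s+1}X\xrightarrow{\tr}\pi_{s+1,w+1}X\xrightarrow{\rho}\pi_{s,w}X\xrightarrow{\res}\pi^e_sX\xrightarrow{\tr}\pi_{s,w+1}X\to\cdots.
\end{equation}
If $Y$ is a finite based $C_2$-complex which is free away from the base point, then pullback is an isomorphism of groups of stable maps
\begin{equation}\label{eq:free}
[Y/C_2,S^0]\cong[Y,S^{0,0}]^{C_2},
\end{equation}
compatible with cup products \cite[\S5]{Ad84}. Rationally, restriction and geometric fixed points embed $\pi_{s,w}S^{0,0}$ in $\pi_sS^0\oplus\pi_{s-w}S^0$. Hence $\pi_{s,w}S^{0,0}$ is torsion unless $s=0$ or $s=w$.

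By \cite{At66}, $\pi_{*,0}K\bbR=\pi_*KO$, and there is a unit $\bar v_1\in\pi_{2,1}K\bbR$ with $\rho\bar v_1=\eta$. Thus
\begin{equation}\label{eq:KR}
\pi_{s,w}K\bbR\cong\pi_{s-2w}KO,\qquad\text{with $\rho$ acting as $\eta$.}
\end{equation}
We have $K\bbR=k\bbR[\bar v_1^{-1}]$. The following is all that we use about the coefficients of $k\bbR$. The generators are named as in \cite{MSXYZ}, with $|\tau|=(0,-1)$ and $|\theta|=(0,2)$.

\begin{prop}[\cite{Du,BG,GM}]\label{prop:kR}
~\begin{enumerate}
\item For $s<0$, the group $\pi_{s,w}k\bbR$ is $\bbF_2\{\rho^{-s}\tau^{s-w}\}$ if $s-w\in\{0,4,8,\dots\}$, and is zero otherwise. The ring map $k\bbR\to\HF$ sends these generators to classes that are not killed by any power of $\rho$.
\item For $s\ge0$, the kernel of $\pi_{s,w}k\bbR\to\pi_{s,w}K\bbR$ is $\bbF_2\{\frac{\theta}{\rho^s\tau^{w-s-2}}\}$ if $s-w\in\{-5,-9,\dots\}$, and is zero otherwise. This kernel injects into $\pi_{s,w}\HF$.
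\end{enumerate}
\end{prop}

Let $KO_{C_2}$ represent the $K$-theory of equivariant real vector bundles. Complexification is a ring map $c\colon KO_{C_2}\to K\bbR$, so $\iota_{K\bbR}$ factors through $KO_{C_2}$. In weight zero,
\[
\pi_{*,0}KO_{C_2}=RO(C_2)\otimes\pi_*KO,
\]
restriction is the augmentation $\sigma\mapsto1$, and $\tr(1)=1+\sigma$. The representations $8$, $4+4\sigma$ and $8\sigma$ are $8$-dimensional and spin, so by \cite[Theorem 6.1]{At68} their Bott classes are units, of degrees $(8,0)$, $(8,4)$ and $(8,8)$. In particular, $\pi_{s,w}KO_{C_2}$ depends only on $s$ modulo $8$ and $w$ modulo $4$. The value at the origin of the Bott class $\beta\in\pi_{8,8}KO_{C_2}$ is the difference of the half-spin representations:
\begin{equation}\label{eq:euler}
\rho^8\beta=8(1-\sigma).
\end{equation}

\begin{lemma}\label{lem:KO}
~\begin{enumerate}
\item $\pi_{-1,-1}KO_{C_2}=\bbZ\{\rho\}$ and $\pi_{-2,-2}KO_{C_2}=\bbZ\{\rho^2\}$.
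\item The map $c$ is zero on $\pi_{s,w}$ whenever $w\equiv1\pmod4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:les}, since $RO(C_2)/(1+\sigma)=\bbZ$ and $\pi_{-1}KO=\pi_{-2}KO=0$.

In weight zero, restriction is surjective with kernel $(1-\sigma)\pi_*KO$. By \eqref{eq:les}, $\rho$ maps $\pi_{*,1}KO_{C_2}$ isomorphically onto this kernel. So every class of weight $1$, and by periodicity every class of weight $1$ modulo $4$, is a multiple of the class $(1-\sigma)/\rho$ of degree $(1,1)$. The image of that class lies in $\pi_{1,1}K\bbR\cong\pi_{-1}KO=0$.
\end{proof}

Finally, let $P_a^b$ be the stunted projective spectrum with one cell in each dimension from $a$ to $b$. It is the Thom spectrum of $a$ times the tautological bundle on $\bbR P^{b-a}$, and its dual is $\Sigma P_{-b-1}^{-a-1}$ \cite{At61}. We use the solution of the vector field problem in its stable form.

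\begin{theorem}[\cite{Ad62,At61}]\label{thm:adams}
For $m\ge1$ and $s\ge0$, there is a stable map $P_m^{m+s}\to S^m$ of degree one on the bottom cell if and only if $s<\psi(m)$.
\end{theorem}

\section{The Hurewicz image of \texorpdfstring{$k\bbR$}{kR}}\label{sec:image}

We prove Theorem \ref{thm:main} in a form that identifies the image as a subgroup, as in \cite[Theorem 3.1]{MSXYZ}.

\begin{theorem}\label{thm:generators}
With the cases labelled as in Theorem \ref{thm:main},
\[
\im(\iota_{k\bbR})_{s,w}=\begin{cases}
\bbZ\{1\}&\text{if }s=w=0,\\
\bbZ\{\tr(1)\}&\text{if $s=0$ and $w\ne0$ is even},\\
\bbF_2\{\rho^{-s}\}&\text{in case (a)},\\
\pi_{s,w}k\bbR\cong\bbF_2&\text{in cases (b), (c), (d)},\\
\bbF_2\{\frac{\theta}{\rho^s\tau^{w-s-2}}\}&\text{in case (e)},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

The class $\tr(1)\in\pi_{0,w}k\bbR$ on the second line is the one called $2\tau^{-w}$ for $w<0$ and $\theta/\tau^{w-2}$ for $w>0$. Table \ref{table} lists the preimages that we construct in the periodic cases.

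\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
case & $(s,w)$ & class in the sphere & range\\
\midrule
(b) & $(8l-1,\,8l-1)$ & $x_l$ & $l\ge1$\\
(b) & $(8l-2,\,8l-2)$ & $\rho x_l$ & $l\ge1$\\
(c) & $(8l+1,\,8l+4j)$ & $z_{l,j}$ & $l\ge0$, $j\in\bbZ$\\
(c) & $(8l,\,8l+4j-1)$ & $\rho z_{l,j}$ & $l\ge0$, $j\in\bbZ$\\
(d) & $(8l+2,\,8l+4j)$ & $y_0z_{l,j}$ & $l\ge0$, $j\in\bbZ$\\
\bottomrule
\end{tabular}
\medskip
\caption{Periodic classes detected by $K\bbR$}\label{table}
\end{table}

\subsection{Constructing the periodic classes}

A class $x\in\pi_{s,w}S^{0,0}$ is \emph{good} if $s-2w\equiv1\pmod8$ and $\iota_{K\bbR}(x)\ne0$. By \eqref{eq:KR}, this says that $\iota_{K\bbR}(x)$ is $\rho$ times a unit. The class $\rho$ is good. Since $\eta^2\ne0$ in $\pi_*KO$, a product of two good classes has nonzero image in $K\bbR$.

\begin{lemma}\label{lem:divide}
If $x$ and $y$ are good and $\res(x)\res(y)=0$, then $xy=\rho z$ for a good class $z$.
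\end{lemma}
\begin{proof}
By \eqref{eq:les}, $xy=\rho z$ for some $z$. Its degree satisfies $s-2w\equiv1+1-1=1\pmod 8$, and $\iota_{K\bbR}(z)\neq0$ because $\iota_{K\bbR}(xy)\ne0$.
\end{proof}

\begin{lemma}\label{lem:one}
For every $j\in\bbZ$ there is a good class $y_j\in\pi_{1,4j}S^{0,0}$.
\end{lemma}
\begin{proof}
Let $t=\tr(1)\in\pi_{0,4j-1}S^{0,0}$. The group $\pi_{0,4j-1}K\bbR\cong\pi_{2-8j}KO=\bbF_2$ is killed by $\rho$, so by \eqref{eq:les} it is generated by $\tr(1)=\iota_{K\bbR}(t)$. This class has order two, so its restriction to $\pi_0KU=\pi_0S^0=\bbZ$ vanishes. Hence $\res(t)=0$ and $t=\rho y_j$ for some $y_j$. As $\iota_{K\bbR}(t)\ne0$, the class $y_j$ is good.
\end{proof}

\begin{lemma}\label{lem:seven}
There is a good class $x_1\in\pi_{7,7}S^{0,0}$.
\end{lemma}
\begin{proof}
Put $\lambda=2-[C_2]$ in the Burnside ring $\pi_{0,0}S^{0,0}$. Then $\res(\lambda)=0$ and $\lambda^2=2\lambda$, so $\lambda^4=8\lambda$. Pull $\lambda$ back to the unit sphere $S(7\sigma)$. By \eqref{eq:free}, it becomes an element of the reduced stable cohomotopy group $[\bbR P^6,S^0]$, a finite $2$-group.

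We claim that $\lambda^4=0$ in this group. Every stable map $\bbR P^6\to S^0$ is zero on mod $2$ homology, so a fourfold cup product has Adams filtration at least $4$. The classical Adams $E_2$-page of the sphere vanishes in filtrations $\ge4$ in stems $1$ through $6$ \cite[Appendix A3]{Ra}. By induction over the cells of $\bbR P^6$, the $E_2$-term for $[\bbR P^6,S^0]$ vanishes in filtrations $\ge4$ as well. This proves the claim.

The cofiber sequence $S(7\sigma)_+\to S^0\to S^{7\sigma}$ now shows that $8\lambda=\rho^7x_1$ for some $x_1\in\pi_{7,7}S^{0,0}$. By Lemma \ref{lem:KO}(1), the image of $x_1$ in $KO_{C_2}$ is $n\rho\beta$ for an integer $n$. Multiplying by $\rho^7$ and using \eqref{eq:euler} gives $8(1-\sigma)=8n(1-\sigma)$, so $n=1$. Thus $\iota_{K\bbR}(x_1)=\rho\,c(\beta)$, and $c(\beta)$ is a unit.
\end{proof}

\begin{lemma}\label{lem:killed}
If $x\in\pi_{n,n}S^{0,0}$ with $n>0$ and $n\equiv3\pmod4$, then $\res(x)$ is killed by $2$ and by $\eta$.
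\end{lemma}
\begin{proof}
Pull $x\colon S^{n\sigma}\to S^{0,0}$ back to $S(3\sigma)_+\wedge S^{n\sigma}$. By \eqref{eq:free}, this gives a map $P_n^{n+2}\to S^0$ whose restriction to the bottom cell is $\res(x)$. For $n\equiv3\pmod4$, both $Sq^1$ and $Sq^2$ are nonzero on $H^n(P_n^{n+2};\bbF_2)$. So $P_n^{n+1}$ is a mod $2$ Moore spectrum, and the top cell is attached by the only nonzero element of $\pi_{n+1}P_n^{n+1}$, namely $\eta$ on the bottom cell. The inclusion of the bottom cell is therefore killed by $2$ and by $\eta$.
\end{proof}

\begin{prop}\label{prop:exist}
In cases (b), (c) and (d), the map $\pi_{s,w}S^{0,0}\to\pi_{s,w}K\bbR\cong\bbF_2$ is surjective.
\end{prop}
\begin{proof}
By Lemma \ref{lem:killed}, $\res(x_1)\in\pi_7S^0=\bbZ/240$ is killed by $2$, and hence is divisible by $2$. Suppose that $x_l\in\pi_{8l-1,8l-1}S^{0,0}$ is good, where $l\ge1$. Since $\res(x_l)$ is killed by $2$ and by $\eta$, and $\res(y_j)\in\pi_1S^0=\{0,\eta\}$, we have
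\[
\res(x_l)\res(x_1)=0,\qquad\res(x_l)\res(y_j)=0.
\]
Lemma \ref{lem:divide} gives good classes $x_{l+1}$ and $z_{l,j}$ with
\[
\rho x_{l+1}=x_lx_1,\qquad\rho z_{l,j}=x_ly_j,
\]
of degrees $(8l+7,8l+7)$ and $(8l+1,8l+4j)$. By induction these exist for all $l\ge1$. Put $z_{0,j}=y_j$. Every class in Table \ref{table} is now either good or a product of two good classes, so it has nonzero image in $K\bbR$. The table covers all the degrees in (b), (c) and (d).
\end{proof}

\subsection{The remaining degrees}

\begin{lemma}\label{lem:upper}
Suppose that $s>0$, or that $s=0$ and $w$ is odd. If $x\in\pi_{s,w}S^{0,0}$ and $\iota_{K\bbR}(x)\ne0$, then $(s,w)$ belongs to case (b), (c) or (d).
\end{lemma}
\begin{proof}
If $s>0$, then $\pi_sS^0$ is finite. If $s=0$ and $w$ is odd, then $\pi_{0,w}K\bbR$ is finite. Either way, $\iota_{K\bbR}(x)$ restricts to zero in the torsion-free group $\pi_sKU$, so it is a multiple of $\rho$. By \eqref{eq:KR}, $s-2w\equiv1$ or $2\pmod8$. This leaves eight possibilities for $(s\bmod8,\ w\bmod4)$.
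\begin{itemize}
\item The pairs $(0,3)$, $(1,0)$ and $(2,0)$ are cases (c) and (d).
\item The pairs $(3,1)$ and $(4,1)$ are excluded by Lemma \ref{lem:KO}(2). So is $(5,2)$: here $x$ would be good, so $\rho x$ would have nonzero image in a weight congruent to $1$.
\item For $(6,2)$ and $(7,3)$, Lemma \ref{lem:KO}(1) gives $\pi_{s,w}KO_{C_2}\cong\bbZ$. The image of $x$ in this group is nonzero, so $x$ has infinite order. Therefore $s=w$, which is case (b).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:low}
Theorem \ref{thm:generators} holds for $s<0$, and for $s=0$ with $w$ even.
\end{lemma}
\begin{proof}
Let $s<0$, and suppose that $x\in\pi_{s,w}S^{0,0}$ has nonzero image in $k\bbR$. By Proposition \ref{prop:kR}(1), it has nonzero image in $\pi_{s,w}\HF[\rho^{-1}]=\pi_{s-w}\Phi^{C_2}\HF$. The unit $S^0\to\Phi^{C_2}\HF$ factors through $(\HF)^{C_2}=H\bbF_2$, so $s-w=0$. Conversely, $\rho^{-s}$ comes from the sphere.

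Now let $x\in\pi_{0,w}S^{0,0}$ with $w\ne0$ even. By the previous paragraph, $\iota_{k\bbR}(\rho x)=0$. So $\iota_{k\bbR}(x)$ is a transfer from $\pi_0ku=\pi_0S^0$, and every such transfer comes from the sphere. The image is thus generated by $\tr(1)$, which has infinite order because $\res\tr(1)=2$ in even weights. Finally, $\pi_{0,0}k\bbR=\bbZ\{1\}$.
\end{proof}

\begin{lemma}\label{lem:vf}
Let $s\ge0$, and suppose that $m=w-s-1$ is positive and even. Then $\pi_{s,w}S^{0,0}\to\pi_{s,w}\HF$ is nonzero if and only if $s<\psi(m)$.
\end{lemma}
\begin{proof}
Put $d=s-w=-m-1$. For $X=S^{0,0}$ and $X=\HF$, the last term of the cofiber sequence
\[
(S^{-w\sigma}\wedge X)_{hC_2}\to(S^{-w\sigma}\wedge X)^{C_2}\to\Phi^{C_2}X
\]
is connective. As $d\le-2$, the first map is an isomorphism on $\pi_d$. The map in question is therefore the ordinary Hurewicz map
\[
\pi_dP_{-w}^\infty\to H_d(P_{-w}^\infty;\bbF_2).
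\]
It is nonzero exactly when some map $S^d\to P_{-w}^d$ has odd degree on the top cell. Dually, this says that some map $P_m^{m+s}\to S^m$ has odd degree on the bottom cell. Since $m$ is even, $S^m\to P_m^\infty$ is an equivalence after inverting $2$, so some power of $2$ always occurs as such a degree. Hence an odd degree occurs if and only if degree one does. Apply Theorem \ref{thm:adams}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
By Lemma \ref{lem:low}, we may assume that $s>0$, or that $s=0$ and $w$ is odd. By Proposition \ref{prop:exist} and Lemma \ref{lem:upper}, the image in $K\bbR$ is the whole group $\pi_{s,w}K\bbR\cong\bbF_2$ in cases (b), (c), (d), and is zero otherwise.

If $s-w\notin\{-5,-9,\dots\}$, then $\pi_{s,w}k\bbR\to\pi_{s,w}K\bbR$ is injective by Proposition \ref{prop:kR}(2), and we are done. If $s-w\in\{-5,-9,\dots\}$, then none of (b), (c), (d) holds. The image in $k\bbR$ then lies in the kernel $\bbF_2\{\frac{\theta}{\rho^s\tau^{w-s-2}}\}$, which injects into $\pi_{s,w}\HF$. By Lemma \ref{lem:vf}, the image is nonzero exactly when $s<\psi(w-s-1)$. This is case (e).
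\end{proof}

\section{Equivariant lifts of the \texorpdfstring{$\mu$}{mu}-family}\label{sec:mu}

Let $i\colon S^0\to S^0/2$ be the inclusion of the bottom cell, let $A\colon\Sigma^8S^0/2\to S^0/2$ be Adams' self map, and let $\bar\eta\colon\Sigma S^0/2\to S^0$ extend $\eta$. The classes $\mu_{8l+1}=\bar\eta A^li$ and $\mu_{8l+2}=\eta\mu_{8l+1}$ have nonzero image in $\pi_*KO$ \cite[\S12]{Ad66}.

\begin{cor}[Theorem \ref{thm:mu}]\label{cor:mu}
For $l\ge0$, $j\in\bbZ$ and $\epsilon=1,2$, there is a class in $\pi_{8l+\epsilon,4j}S^{0,0}$ that restricts to $\mu_{8l+\epsilon}$. Every such class has nonzero image in $k\bbR$.
\end{cor}
\begin{proof}
On $\pi_{*,0}KO_{C_2}$, both $c$ and $\res$ are the augmentation to $\pi_*KO$. Both maps send the unit of degree $(8,4)$ to a unit. So a class $x$ of weight $4j$ in the sphere is detected by $K\bbR$ if and only if $\res(x)$ is detected by $KO$. This proves the last assertion, and shows that $\res(y_j)=\eta$.

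The equivariant Hopf map $\eta_{C_2}\in\pi_{1,1}S^{0,0}$ restricts to $\eta$ and, with a suitable sign, has degree $2$ on fixed points. Comparing underlying and fixed point degrees gives $2=[C_2]+\eta_{C_2}\rho$. Since $\rho y_j=\tr(1)$, Frobenius reciprocity yields
\[
2y_j=[C_2]\,y_j+\eta_{C_2}\tr(1)=\tr(\eta)+\tr(\eta)=0.
\]
Thus $y_j$ extends to a map $\bar y_j\colon S^{1,4j}\wedge S^0/2\to S^{0,0}$, where the Moore spectrum has trivial action. The two extensions of $\eta$ in $[\Sigma S^0/2,S^0]=\bbZ/4$ differ by a sign, so we may assume that $\bar y_j$ restricts to $\bar\eta$. Give $A$, $i$ and $\eta$ the trivial action. Then $\bar y_jA^li$ and $\eta\,\bar y_jA^li$ are the required lifts.
\end{proof}

\end{document}
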